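# A short proof that Clifford–Wolf homogeneous (α,β)-metrics on compact semisimple Lie groups are Randers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Deng proved that a left invariant, restrictively Clifford–Wolf homogeneous (α,β)-metric on a compact connected semisimple Lie group is a Randers metric. We give a short proof based on differentiating the squared length of one Killing field twice. It yields a stronger result: on any connected manifold, a restrictively Clifford–Wolf homogeneous (α,β)-metric is Randers unless β is a nonzero parallel form.

## 1. Introduction

Let $(M,F)$ be a connected Finsler manifold, with possibly nonsymmetric distance $d$. An isometry $\sigma$ is a *Clifford–Wolf (CW) translation* if $d(q,\sigma(q))$ does not depend on $q$. The space is *restrictively CW-homogeneous* if every point has a neighbourhood in which any point can be sent to any other by a CW-translation of $M$. A *Killing field* of $F$ is a vector field whose local flow preserves $F$.

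An *$(\alpha,\beta)$-metric* is a Finsler metric $F=\alpha\,\phi(\beta/\alpha)$. Here $\alpha$ is the norm of a Riemannian metric, $\beta$ is a smooth 1-form, and $\phi$ is smooth and positive on an interval containing all values of $\beta/\alpha$. The usual convexity condition on $\phi$ includes
$$\phi(s)-s\phi'(s)>0. \tag{1}$$
A norm or metric is *Randers* if it is a Euclidean norm or Riemannian metric plus a 1-form, possibly zero.

### Previous results

Berestovskii and Nikonorov [1] classified the simply connected CW-homogeneous Riemannian manifolds. Xu and Deng did the same for Randers spaces [5], and showed that CW-homogeneous Finsler metrics on spheres are Randers [6]. For $(\alpha,\beta)$-metrics on Lie groups they proved the following.

**Theorem A** (Xu–Deng [4]). *A left invariant, restrictively CW-homogeneous $(\alpha,\beta)$-metric on a compact connected semisimple Lie group is a Randers metric.*

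The only earlier proof I know is theirs. In the arXiv version of [4], it first constructs a "good normalized datum" for $F$ and describes the isometry group using theorems of Ochiai–Takahashi and Ozeki. It then studies Killing fields of constant length through adjoint orbits, proves that $\phi$ is real analytic, and applies Whitney stratification to a variety of such fields. Arguments with Cartan subalgebras, the Weyl group and navigation settle the simple case. An induction on the simple factors gives the semisimple case.

### What is new

We replace this argument with one local identity, formula (5) below, and obtain a more general theorem.

**Theorem B.** *Let $F=\alpha\,\phi(\beta/\alpha)$ be a restrictively CW-homogeneous $(\alpha,\beta)$-metric on a connected manifold $M$. If $F$ is not Randers, then $\beta$ is nowhere zero and parallel with respect to $\alpha$.*

**Theorem B implies Theorem A.** A parallel form is closed. On a compact manifold with $H^1(M;\mathbb R)=0$, a closed 1-form is the differential of a function, so it vanishes at a maximum of that function. Hence on such a manifold $F$ must be Randers. A compact connected semisimple Lie group has finite fundamental group, so it is such a manifold. ∎

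In particular, left invariance is unnecessary in Theorem A. The exception in Theorem B does occur: take the translation invariant metric on a torus defined by any non-Randers $(\alpha,\beta)$-norm.

Beyond elementary differential geometry, the proof of Theorem B uses one result, the Finsler version of the Myers–Steenrod theorem [2]: *the isometry group of a connected Finsler manifold, with the compact-open topology, is a Lie group acting smoothly.* Nothing from [4] is used.

Lemmas 2 and 3 below are known in substance, and we include short proofs. Lemma 2 is part of the correspondence between CW-translations and Killing fields of constant length [1, 3]. Lemma 3 is the Killing case of a description of conformal fields due to Kang and Yang; see [7, Proposition 2.7]. Formula (7) is an instance of the classical formula for the Hessian of the squared length of a Killing field. The idea of studying CW-homogeneity through curvature identities for Killing fields goes back to [1].

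## 2. Three lemmas

Every norm on a line is Randers, and $F$ is Riemannian if $\beta\equiv0$. So assume $\dim M\ge2$ and $\beta\not\equiv 0$.

Write $g=\langle\cdot,\cdot\rangle$ for the Riemannian metric, so that $\alpha(y)=|y|$, and let $V$ be the vector field with $\beta=\langle V,\cdot\rangle$. Put
$$F_p=F|_{T_pM},\qquad S_p=\{y\in T_pM: F(y)=1\},\qquad I_p=\beta(S_p).$$
The set $I_p$ is a compact interval containing $0$.

By (1), the function $b=s/\phi(s)$ has positive derivative. We can therefore define a smooth function $h$ by
$$h\big(s/\phi(s)\big)=\phi(s)^{-2}.$$
If $F(y)=1$ and $s=\beta(y)/|y|$, then $|y|=1/\phi(s)$ and $\beta(y)=s/\phi(s)$. Hence
$$|y|^2=h(\beta(y))\qquad\text{whenever }F(y)=1. \tag{2}$$
The chain rule gives $h'(b)=-2\phi'/\big(\phi\,(\phi-s\phi')\big)$, and so
$$h(b)-\tfrac12\,b\,h'(b)=\frac1{\phi\,(\phi-s\phi')}>0. \tag{3}$$

**Lemma 1.** *If $h$ is a polynomial of degree at most two on $I_p$, then $F_p$ is Randers.*

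*Proof.* Write $h(b)=c_0+2c_1b+c_2b^2$, where $c_0=h(0)>0$. By (2) and homogeneity,
$$\alpha^2=c_0F^2+2c_1\beta F+c_2\beta^2\quad\text{on }T_pM.$$
So the square of $N=F_p+(c_1/c_0)\beta_p$ is a quadratic form. For $y\ne0$ we have $N(y)^2=N(-y)^2$ and $N(y)+N(-y)=F(y)+F(-y)>0$. Therefore $N(y)=N(-y)>0$. Thus $N$ is a Euclidean norm, and $F_p=N-(c_1/c_0)\beta_p$. ∎

**Lemma 2.** *If $F$ is restrictively CW-homogeneous, then every $y\in S_p$ is the value at $p$ of a Killing field $X$ of $F$ with $F(X)\equiv1$.*

*Proof.* Take a smooth curve $\gamma$ with $\gamma(0)=p$ and $\gamma'(0)=y$. For large $k$, choose a CW-translation $\sigma_k\neq\mathrm{id}$ with $\sigma_k(p)=\gamma(1/k)$. Its constant displacement $\delta_k$ tends to $0$, so $\sigma_k\to\mathrm{id}$ in the isometry group.

Fix a norm on the Lie algebra of this group, whose elements we regard as Killing fields. For large $k$, write $\sigma_k=\exp(t_kY_k)$ with $\|Y_k\|=1$ and $t_k\to0^+$. After passing to a subsequence, $Y_k\to Y\neq0$. In a chart around any point $q$,
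$$\sigma_k(q)=q+t_kY_q+o(t_k),\qquad d(q,q+u)=F_q(u)+o(|u|).$$
The second estimate holds because, for each $\varepsilon>0$, the metric $F$ lies between the constant norms $(1\pm\varepsilon)F_q$ near $q$.

It follows that $F(Y_q)=\lim\delta_k/t_k$ for every $q$. So $F(Y)$ is a constant $\lambda$, and $\lambda>0$ because $Y\ne0$. At $p$ we also have $\sigma_k(p)=p+y/k+o(1/k)$, so $Y_p$ is a positive multiple of $y$. Take $X=Y/\lambda$. ∎

**Lemma 3.** *Suppose that no $F_p$ is Randers. Then every Killing field $X$ of $F$ satisfies $L_Xg=0$ and $L_X\beta=0$, and hence $[X,V]=0$.*

*Proof.* Fix $p$. Since $F_p$ is not Euclidean, $V_p\ne0$. On $T_pM$ put $Q(y)=(L_Xg)(y,y)$ and $\ell(y)=(L_X\beta)(y)$. Differentiating (2) along the flow of $X$ gives
$$Q(y)=h'(\beta(y))\,\ell(y)\qquad(y\in S_p).$$
It therefore suffices to show that $\ell=0$.

Suppose $\ell\neq0$. The quadratic form $Q$ vanishes on the hyperplane $\ker\ell$, so $Q=\ell m$ for a linear form $m$. Then $h'(\beta(y))=m(y)$ on $S_p\setminus\ker\ell$, and by continuity on all of $S_p$. The orthogonal reflection $\rho$ in the line $\mathbb RV_p$ preserves $\alpha$ and $\beta$, and hence $S_p$. So for $y\in S_p$,
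$$h'(\beta(y))=m\Big(\frac{y+\rho y}{2}\Big)=\frac{m(V_p)}{|V_p|^2}\,\beta(y).$$
Thus $h'$ is linear on $I_p$. By Lemma 1, $F_p$ is Randers, a contradiction. ∎

## 3. Proof of Theorem B

The orbits of the isometry group are open and $M$ is connected, so the group is transitive. If one $F_p$ is Randers, then all are, and $F$ is a Randers metric because its even and odd parts $\frac12(F(y)\pm F(-y))$ are smooth off the zero section. So assume that no $F_p$ is Randers. Then $V$ is nowhere zero and Lemma 3 applies.

Let $\nabla$ be the Levi-Civita connection of $g$, with curvature $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$. Recall that $u\mapsto\nabla_uX$ is skew-symmetric when $X$ is a Killing field of $g$. Define
$$Ju=\nabla_uV.$$
We must show that $J=0$.

### Step 1. $V$ is a Killing field of $g$ of constant length

Given $y\in S_p$, take $X$ as in Lemma 2. By Lemma 3, $[X,V]=0$, so the local flow $\psi_t$ of $V$ preserves $X$. Hence
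$$F(d\psi_t\,y)=F(X_{\psi_t(p)})=1.$$
As $p$ and $y$ are arbitrary, $V$ is a Killing field of $F$. By Lemma 3 it is a Killing field of $g$, so $J$ is skew-symmetric.

Each such $X$ preserves $g$ and $V$, so $X|V|^2=0$. These fields span every tangent space, so $|V|$ is constant. Consequently
$$JV=\nabla_VV=-\tfrac12\operatorname{grad}|V|^2=0. \tag{4}$$

### Step 2. A formula for $h''$

Fix $p$, and define a homogeneous quartic polynomial on $T_pM$ by
$$P(z)=|(\nabla_zJ)z|^2-\langle R(Jz,z)z,Jz\rangle .$$
We claim that for every $y\in S_p$,
$$\boxed{\;2\,h''(\beta(y))\,|Jz|^4=P(z),\qquad\text{where } z=y-\tfrac12h'(\beta(y))\,V_p.\;} \tag{5}$$

Extend $y$ to a field $X$ as in Lemma 2. Let $c$ be the constant $\frac12h'(\beta(y))$, and put
$$f=\langle X,V\rangle,\qquad Z=X-cV,\qquad U=JZ.$$
Then $Z$ is a Killing field of $g$ that commutes with $V$, and $Z_p=z$. We compute the second derivative $UU|Z|^2$ at $p$ in two ways.

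*First computation.* By (4) and $[X,V]=0$, we have $U=JX=\nabla_VX$. Skew-symmetry of $\nabla X$ and $J$ gives
$$Uf=\langle\nabla_UX,V\rangle+\langle X,JU\rangle=-\langle \nabla_VX,U\rangle-\langle JX,U\rangle=-2|U|^2.$$
By (2), $|Z|^2=h(f)-2cf+c^2|V|^2$. Since $|V|$ is constant,
$$d|Z|^2=(h'(f)-2c)\,df.$$
The factor $h'(f)-2c$ vanishes at $p$ by the choice of $c$. Therefore, at $p$,
$$\nabla_ZZ=-\tfrac12\operatorname{grad}|Z|^2=0,\qquad \tfrac12UU|Z|^2=\tfrac12h''(f)(Uf)^2=2h''(f)|U|^4. \tag{6}$$

*Second computation.* The flow of $Z$ preserves $g$, $V$ and $Z$, and hence also $U=\nabla_ZV$. So $[Z,U]=0$ and $Z|U|^2=0$ everywhere. These give
$$\nabla_UZ=\nabla_ZU,\qquad \langle\nabla_Z\nabla_ZU,U\rangle=-|\nabla_ZU|^2.$$
Differentiate the identity $\frac12U|Z|^2=-\langle\nabla_ZZ,U\rangle$ along $U$. At $p$, where $\nabla_ZZ=0$, we obtain
$$
\begin{aligned}
\tfrac12UU|Z|^2&=-\langle\nabla_U\nabla_ZZ,U\rangle\\
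&=-\langle\nabla_Z\nabla_UZ,U\rangle-\langle R(U,Z)Z,U\rangle\\
&=|\nabla_ZU|^2-\langle R(U,Z)Z,U\rangle .
\end{aligned}\tag{7}
$$
At $p$ we have $U=Jz$ and $\nabla_ZU=(\nabla_ZJ)Z+J\nabla_ZZ=(\nabla_zJ)z$. So the right side of (7) is $P(z)$. Comparison with (6) proves (5).

### Step 3. A bounded polynomial is constant

Suppose that $Jw\ne0$ for some $w\in T_pM$. By (4), $w$ and $V_p$ are linearly independent. Consider the compact arc
$$\Gamma=S_p\cap\{rw+aV_p:\ r\ge0,\ a\in\mathbb R\}.$$
Its endpoints are a positive and a negative multiple of $V_p$. There $s=\beta/\alpha$ takes its extreme values $\pm|V_p|$. On $S_p$, the value $\beta=s/\phi(s)$ is an increasing function of $s$. Hence $\beta(\Gamma)=I_p$.

For $y=rw+aV_p\in\Gamma$, the vector $z$ in (5) is
$$z=rw+tV_p,\qquad t=a-\tfrac12h'(\beta(y)).$$
By (2) and (3), $\langle z,y\rangle>0$, so $z\neq0$. In particular, the continuous function $t$ is nonzero at the endpoints of $\Gamma$, where $r=0$. Thus $\tau=t/r$ is unbounded on the interior of $\Gamma$.

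By (4), $Jz=rJw$. Dividing (5) by $r^4$ gives, on the interior of $\Gamma$,
$$2\,h''(\beta(y))\,|Jw|^4=P(w+\tau V_p).$$
The left side is bounded because $\Gamma$ is compact. So the polynomial $\tau\mapsto P(w+\tau V_p)$ is bounded on an unbounded set of real numbers, and is therefore constant.

It follows, using continuity at the endpoints, that $h''$ is constant on $\beta(\Gamma)=I_p$. By Lemma 1, $F_p$ is Randers, contrary to our assumption. Hence $J=0$, that is, $\beta$ is parallel. This proves Theorem B, and with it Theorem A. ∎

## References

[1] V. N. Berestovskii and Yu. G. Nikonorov, *Clifford–Wolf homogeneous Riemannian manifolds*, J. Differential Geom. 82 (2009), 467–500.

[2] S. Deng and Z. Hou, *The group of isometries of a Finsler space*, Pacific J. Math. 207 (2002).

[3] S. Deng and M. Xu, *Clifford–Wolf translations of Finsler spaces*, Forum Math. 26 (2014); arXiv:1201.3714.

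[4] M. Xu and S. Deng, *Clifford–Wolf homogeneous left invariant (α,β)-metrics on compact semi-simple Lie groups*, arXiv:1301.1813, Theorem 1.1 and Section 5. Published as *Left invariant Clifford–Wolf homogeneous (α,β)-metrics on compact semisimple Lie groups*, Transform. Groups 20 (2015).

[5] M. Xu and S. Deng, *Clifford–Wolf homogeneous Randers spaces*, J. Lie Theory 23 (2013), 837–845.

[6] M. Xu and S. Deng, *Clifford–Wolf homogeneous Finsler metrics on spheres*, Ann. Mat. Pura Appl. 194 (2015); arXiv:1312.0747.

[7] G. Yang, *Conformal vector fields on projectively flat (α,β)-Finsler spaces*, arXiv:1404.3360.
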